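\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cc}{\mathfrak c}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\begin{document}

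\title{On Maximal Subalgebras of Quantum Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maubach and Stampfli determined the maximal subalgebras of $\kk[t,t^{-1},y]$ over an algebraically closed field $\kk$. We extend their classification to the algebras $\kk_q[t,t^{-1},y]$, in which $yt=qty$, for every $q\in\kk^*$. If $q$ is not a root of unity, we also find all maximal subalgebras of the quantum plane $\kk_q[t,y]$, whether or not they contain a coordinate, and those of every other quantum affine toric surface except the torus. For such $q$, a maximal subalgebra that contains no non-zero ideal is the stabilizer either of a finite-dimensional subspace of a simple module or of a lattice in a space of Laurent series.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of arbitrary characteristic. Algebras are associative $\kk$-algebras with $1$, subalgebras contain $1$, and ideals are two-sided unless we say otherwise. A subalgebra $A\subsetneq R$ is \emph{maximal} if no subalgebra lies strictly between $A$ and $R$. Its \emph{conductor} is the largest ideal of $R$ contained in $A$. The commutative theory starts from a dichotomy due to Ferrand and Olivier.

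\begin{theorem}[see {\cite[Th\'eor\`eme~2.2, Lemme~3.2, Proposition~3.3]{FO}}]
\label{thm:FO}
For a maximal subring $B$ of a commutative ring $C$, with conductor $\pp$, exactly one of the following holds.
\begin{enumerate}[i)]
\item $C$ is a finite $B$-module and $\pp$ is a maximal ideal of $B$.
\item There is a unique maximal ideal $\mm$ of $B$ with $\mm C=C$. The ideal $\pp$ is prime in $C$, and $(B/\pp)_\mm$ is a one-dimensional valuation ring of the quotient field of $C/\pp$.
\end{enumerate}
\end{theorem}

In case ii) the subring is called \emph{extending}. Maubach and Stampfli \cite{MS} classified the maximal subalgebras of one-dimensional affine domains. Their main result is the classification for $\kk[t,t^{-1},y]$, where the extending maximal subalgebras are described by series in $t$ with rational exponents. For $\kk[t,y]$ they treated the maximal subalgebras that contain a coordinate.

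These two algebras are the members $q=1$ of the families $\kk_q[t,t^{-1},y]$ and $\kk_q[t,y]$ defined by the relation $yt=qty$, where $q\in\kk^*$. This leads to our question.

\begin{problem}
Determine all maximal subalgebras of $\kk_q[t,t^{-1},y]$ for every $q\in\kk^*$.
\end{problem}

We solve this problem. The principal case is that $q$ is not a root of unity. The algebra then satisfies no polynomial identity and has centre $\kk$, so there is no central subring to which Theorem~\ref{thm:FO} could usefully be applied. The answer changes too, as a first example shows.

\begin{example}
Let $R=\kk_q[t,t^{-1},y]$ and $c\in\kk^*$, and let $A$ be generated by $t$, $y$ and $t^{-1}(y-c)$. For $q=1$ one reaches a maximal subalgebra only after adjoining infinitely many further elements, for instance all $t^{-n}(y-c)$. If $q$ is not a root of unity, then $A$ is already maximal. Indeed, let $y$ act on $\kk((t))$ by $x(t)\mapsto c\,x(qt)$. Then
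\[
A=\kk_q[t,y]\oplus\bigoplus_{n\geq1}t^{-n}(y-c)(y-qc)\cdots(y-q^{n-1}c)\,\kk[y]
\]
is the stabilizer of $\kk[[t]]$ in $R$, and Proposition~\ref{prop:stab} applies.
\end{example}

We need some notation for the general statement. Let $T=\kk_q[t^{\pm1},y^{\pm1}]$ be the quantum torus, and write $X^m=t^iy^j$ for $m=(i,j)\in\ZZ^2$. Let $\Delta\subsetneq\RR^2$ be a two-dimensional rational convex polyhedral cone, and put
\[
\Gamma=\Delta\cap\ZZ^2\,,\qquad R=\bigoplus_{m\in\Gamma}\kk X^m\subseteq T\,.
\]
The first quadrant gives $\kk_q[t,y]$. If $\Delta$ is a half-plane, we choose the coordinates so that $R=\kk_q[t,t^{-1},y]$.

A \emph{weight} is a linear form $\omega(i,j)=ai+bj$ with coprime integers $a,b$. It is \emph{indefinite} if it takes both signs on $\Gamma$. This means $a\neq0$ for $\kk_q[t,t^{-1},y]$, and $ab<0$ for $\kk_q[t,y]$. For each weight, put $z=t^{-b}y^a$ and fix a monomial $\tau=X^m$ with $\omega(m)=1$. Then $z^{\pm1},\tau^{\pm1}$ generate $T$, and $z\tau=q\tau z$. For $c\in\kk^*$ we get a $T$-module
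\[
V_{\omega,c}=\kk((\tau))\,,\qquad z\cdot x(\tau)=c\,x(q\tau)\,,
\]
on which $\tau$ acts by multiplication. A \emph{lattice} in $V_{\omega,c}$ is any $\kk$-subspace $L$ with $\tau^N\kk[[\tau]]\subseteq L\subseteq\tau^{-N}\kk[[\tau]]$ for some $N$. For a subspace $L$ of a left or right $R$-module, $\Stab(L)$ denotes the algebra of those elements of $R$ that map $L$ into itself.

\begin{theorem}[see Sections~\ref{sec:constructions}--\ref{sec:main}]
\label{thm:A}
Assume that $q$ is not a root of unity. The maximal subalgebras of $R$ form the following four disjoint families.
\begin{enumerate}[i)]
\item The kernels of the non-zero linear forms $d\colon R\to\kk$ that satisfy
\[
d(fg)=\chi(f)d(g)+d(f)\chi'(g)
\]
for some algebra homomorphisms $\chi,\chi'\colon R\to\kk$.
\item If $R=\kk_q[t,t^{-1},y]$, the two algebras $\kk[t]+yR$ and $\kk[t^{-1}]+yR$.
\item The algebras $\Stab(L)$, where $L\neq0$ is a finite-dimensional subspace of an infinite-dimensional simple left or right $R$-module $V$.
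\item The algebras $\Stab(L)$, where $L$ is a lattice in $V_{\omega,c}$, the weight $\omega$ is indefinite, and $c$ runs through a set of representatives of $\kk^*/q^{\ZZ}$.
\end{enumerate}
In iii) the subalgebra determines the side and the isomorphism class of the pair $(V,L)$. In iv) it determines the triple $(\omega,c,L)$.
\end{theorem}

The simple modules of the quantum plane, which enter in iii), are described in \cite{Ba}. The central step in \cite{MS} concerns the subalgebras that contain $\kk[t,y]$. Its counterpart is Corollary~\ref{cor:plane}, where a series is replaced by a single term, given by an equation $y^a=ct^b$, together with a lattice.

If $q$ is a root of unity, the problem reduces to the case $q=1$. A subalgebra of finite codimension contains an ideal of finite codimension, and the maximal subalgebras of finite-dimensional algebras were classified by Iovanov and Sistko \cite{IS}. So only infinite codimension has to be considered.

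\begin{theorem}[see Section~\ref{sec:roots}]
\label{thm:B}
Let $q$ be a primitive $n$-th root of unity, let $R=\kk_q[t,t^{-1},y]$, and let $C=\kk[t^n,t^{-n},y^n]$ be its centre. Apart from $\kk[t]+yR$ and $\kk[t^{-1}]+yR$, the maximal subalgebras $A$ of infinite codimension in $R$ correspond bijectively to the pairs consisting of
\begin{enumerate}[i)]
\item an extending maximal subalgebra $B$ of $C$ whose conductor does not contain $y^n$, and
\item an admissible norm on $K^n$, up to a constant factor, where $K$ is the completion of the valued field attached to $B$ by Theorem~\ref{thm:FO}.
\end{enumerate}
We have $R\otimes_CK\simeq M_n(K)$. After fixing such an isomorphism for each $B$, the correspondence is given by
\[
A=\{\,f\in R \mid \|fw\|\leq\|w\| \text{ for all } w\in K^n\,\}\,.
\]
\end{theorem}

Norms are ultrametric. If $|K^*|$ is dense, every norm is called \emph{admissible}; otherwise we require its values to lie in $|K|$. Since $C\simeq\kk[t,t^{-1},y]$, the algebras $B$ are the ones studied in \cite[\S\S6--8]{MS}.\footnote{The parametrization by series in \cite{MS} uses that the Puiseux field is algebraically closed, so we quote it only in characteristic zero. None of our proofs depends on it.}

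We know of no earlier classification of all maximal subalgebras of a domain without polynomial identity. General results on noncommutative maximal subrings are in \cite{DM,Az}. The algebras in Theorem~\ref{thm:A}~iii) are idealizers of the kind studied by Robson \cite{Ro}. Those in iv) resemble the noncommutative blowups in the work of Rogalski, Sierra and Stafford on graded orders \cite{RSS}.

The main work is to prove that the list in Theorem~\ref{thm:A} is complete. For this we adapt the compactness argument of Bieri and Strebel \cite{BS}, whose invariant was carried over to quantum tori by Brookes and Groves \cite{BG}. We use it twice: first to show that $A$ and $R$ have the same skew field of fractions, and then to produce a lattice. We do not classify the maximal subalgebras of the quantum torus, for which the first step fails (Remark~\ref{rem:torus}), nor those of $\kk_q[t,y]$ at roots of unity.

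\section{Some general facts about the algebra $R$}
\label{sec:general}

In Sections~\ref{sec:general}--\ref{sec:main}, $q$ is not a root of unity and $R$ is the algebra of the cone $\Delta$. The opposite algebra belongs to the same cone and to $q^{-1}$. Hence each statement about left modules has a right-handed version.

\subsection{Notation and terminology}
The \emph{support} $\supp(f)\subseteq\ZZ^2$ of $f\in T$ is the set of exponents that occur in $f$. For a real linear form $\omega$ we have a valuation $v_\omega(f)=\min\omega(\supp f)$ on $T$. It extends to the skew field of fractions $Q$ of $T$, which is also that of $R$.

Let $\nn\subseteq R$ be the ideal spanned by the monomials with exponent in the interior of $\Delta$, and fix a monomial $p\in\nn$. Note that $pR=Rp$. The algebra $R/\nn$ is commutative: it is $\kk[t,t^{-1}]$ if $\Delta$ is a half-plane, and is isomorphic to $\kk[u,u']/(uu')$ otherwise.

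Let $R_n$ be the span of the monomials $t^iy^j\in R$ with $|i|+|j|\leq n$. These spaces filter $R$, and $\dim R_n/R_{n-1}\leq4n$ for $n\geq1$. By Gordan's lemma, some $R_{n_0}$ generates $R$.

\subsection{Ideals and simple modules}

\begin{lemma}
\label{lem:ideals}
Every non-zero ideal of $R$ contains a power of $\nn$.
\end{lemma}

\begin{proof}
Choose $f\neq0$ in the ideal with as few terms as possible. Suppose that $m_1\neq m_2$ lie in $\supp(f)$, and choose $m\in\Gamma$ with $\det(m_1,m)\neq\det(m_2,m)$. Then $X^mf-q^{\det(m_1,m)}fX^m$ is non-zero and has fewer terms, which is impossible. So the ideal contains a monomial $X^{m_0}$. For large $N$, all exponents occurring in $\nn^N$ lie in $m_0+\Gamma$.
\end{proof}

\begin{lemma}
\label{lem:idealizer}
Let $A\subseteq R$ be a maximal subalgebra, and let $J$ be a left ideal of $R$ with $JA\subseteq J$. Then $J\subseteq A$ or $J$ is two-sided.
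\end{lemma}

\begin{proof}
The subalgebra $\{f\in R\mid Jf\subseteq J\}$ contains $A$ and $J$, and it equals $A$ or $R$.
\end{proof}

\begin{lemma}
\label{lem:simple}
Let $V$ be an infinite-dimensional simple $R$-module. Then $\End_R(V)=\kk$, and every non-zero $g\in R$ has finite-dimensional kernel on $V$.
\end{lemma}

\begin{proof}
The algebra $R$ arises from $\kk$ by successively adjoining finitely many normalizing elements. For such algebras the endomorphism ring of a simple module is algebraic over $\kk$, see \cite[Theorem~9.4.21]{MR}. This gives the first claim.

Let $g\in R_d$, and let $x_1,\dots,x_r\in\ker g$ be linearly independent. By Jacobson's density theorem, $x=(x_1,\dots,x_r)$ generates $V^r$. So there is $n_1$ with $R_nx\supseteq(R_{n-n_1}x_1)^r$ for all $n\geq n_1$. As $V$ is infinite-dimensional, the spaces $(R_{n_0})^lx_1$ increase strictly with $l$. Since $R_{n-d}\,g$ kills $x$, we get for large $n$
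\[
r\left\lfloor\frac{n-n_1}{n_0}\right\rfloor\leq\dim R_nx\leq\dim R_n-\dim R_{n-d}\leq4dn\,.
\]
Hence $r\leq4dn_0$.
\end{proof}

\section{Two constructions of maximal subalgebras}
\label{sec:constructions}

We treat the families iii) and iv) of Theorem~\ref{thm:A} together. Let $V$ be one of the following left modules.

\medskip
\textbf{a) A simple module.} Here $V$ is simple and infinite-dimensional, and by a lattice we mean a finite-dimensional subspace.

\medskip
\textbf{b) A module of Laurent series.} Here $V=V_{\omega,c}$ with $\omega$ indefinite, and lattices are defined as in the introduction.

\medskip
In both cases, a lattice contained in another one has finite codimension in it. Moreover, for $f\in R$ and lattices $L_1,L_2$, the kernel of the map $L_1\to V/L_2$ induced by $f$ is a lattice. The next lemma is the converse.

\begin{lemma}
\label{lem:density}
Every linear map $L_1\to V/L_2$ whose kernel is a lattice is induced by an element of $R$.
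\end{lemma}

\begin{proof}
In case a) this follows from Jacobson's density theorem and Lemma~\ref{lem:simple}.

In case b), choose $N$ such that $L_1\subseteq\tau^{-N}\kk[[\tau]]$ and such that $L_2$ and the kernel contain $\tau^N\kk[[\tau]]$. The given map is induced by a finite linear combination of the maps
\[
E_{ij}\colon\tau^{-N}\kk[[\tau]]\longrightarrow V/\tau^N\kk[[\tau]]\,,\qquad \sum_l x_l\tau^l\longmapsto x_j\tau^i\,.
\]
As $\omega$ is indefinite, the line $\omega=0$ meets the interior of $\Delta$. So one of $z,z^{-1}$ lies in $\nn$; call it $w$. It acts diagonally on $V$, and its eigenvalues $c_l$ on the vectors $\tau^l$ are distinct and non-zero. Choose a polynomial $P$ with $P(c_j)=1$ and with $P(c_l)=0$ whenever $l\neq j$ and $-N\leq l<N+j-i$. We may also require that $P$ vanishes at $0$ to so high an order that $\tau^{i-j}P(w)\in R$. This element induces $E_{ij}$.
\end{proof}

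For a lattice $L$, let $L^\vee$ be the space of linear forms on $L$ whose kernel is a lattice. The full dual space of $L^\vee$ is $L$.

\begin{proposition}
\label{prop:stab}
Let $L\neq0$ be a lattice in $V$, and let $A=\Stab(L)$.
\begin{enumerate}[i)]
\item The left $A$-module $V/L$ and the right $A$-module $L^\vee$ are simple, and $R/A\simeq(V/L)\otimes_\kk L^\vee$ as $A$-bimodules.
\item $A$ is a maximal subalgebra of $R$ with zero conductor.
\item $A$ determines the pair $(V,L)$ up to isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
i) By Lemma~\ref{lem:density}, the map $R\to\Hom_\kk(L,V/L)$ has image $(V/L)\otimes L^\vee$. Its kernel is $A$.

Apply the same lemma to maps $L_1\to V/L$ that vanish on $L\subseteq L_1$. It shows that $A$ can send finitely many independent vectors of $V/L$ to arbitrary prescribed vectors. In particular $V/L$ is simple and $\End_A(V/L)=\kk$.

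Let $\varphi,\varphi'\in L^\vee$, and let $x_0\in L$ with $\varphi(x_0)=1$. An element $f\in R$ that induces $L\to V/\ker\varphi$, $x\mapsto\varphi'(x)x_0$, lies in $A$ and satisfies $\varphi f=\varphi'$. So $L^\vee$ is simple.

ii) Take a non-zero element $\sum x_i\otimes\varphi_i$ of $R/A$ with independent $x_i$ and with $\varphi_1\neq0$. Left multiplication by $A$ yields every $x\otimes\varphi_1$, and right multiplication then yields every $x\otimes\varphi$. Thus $R/A$ is a simple bimodule, and $A$ is maximal.

A non-zero conductor would give $p^NRL\subseteq L$ for some $N$, by Lemma~\ref{lem:ideals}. In case a) the space $p^NRL=p^NV$ is infinite-dimensional by Lemma~\ref{lem:simple}. In case b) it contains series of arbitrarily negative order. So the conductor is zero.

iii) As a left $A$-module, $R/A$ is a direct sum of copies of $V/L$. Hence $A$ determines $V/L$. Consider the $R$-linear map
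\[
V\longrightarrow\Hom_A(R,V/L)\,,\qquad x\longmapsto(f\mapsto fx+L)\,,
\]
where $R$ acts on the target by $(g\psi)(f)=\psi(fg)$. Its composition with evaluation at $1$ is the projection onto $V/L$. It maps $L$ bijectively onto the kernel of this evaluation, since by i) that kernel is
\[
\Hom_A(R/A,V/L)=\Hom_\kk(L^\vee,\End_A(V/L))=L\,.
\]
So the map is an isomorphism, and $(V,L)$ is recovered from $A$.
\end{proof}

\begin{lemma}
\label{lem:parameters}
We have $V_{\omega,qc}\simeq V_{\omega,c}$. If $c$ is restricted to a set of representatives of $\kk^*/q^\ZZ$, then different triples $(\omega,c,L)$ give non-isomorphic pairs $(V_{\omega,c},L)$.
\end{lemma}

\begin{proof}
Multiplication by $\tau$ gives the first claim. The pair determines $\omega$, because for $m\in\Gamma$
\[
\omega(m)=\dim L/(L\cap X^mL)-\dim X^mL/(L\cap X^mL)\,.
\]
An $R$-linear isomorphism is $T$-linear, as $T=R[p^{-1}]$. So the pair also determines the set $q^\ZZ c$ of eigenvalues of $z$. Finally, an automorphism of $V_{\omega,c}$ preserves the kernel and the image of each $z-q^jc$. These are the line $\kk\tau^j$ and the space of series without a term $\tau^j$. Hence the automorphism is diagonal. It commutes with $\tau$, so it is a scalar and preserves $L$.
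\end{proof}

\section{Classification of the maximal subalgebras that contain a one-sided ideal}
\label{sec:ideal}

We begin with the subalgebras of non-zero conductor.

\begin{proposition}
\label{prop:twosided}
The maximal subalgebras of $R$ with non-zero conductor are those in Theorem~\ref{thm:A}~i) and ii).
\end{proposition}

\begin{proof}
The subalgebras in i) have codimension one and contain $\nn^2$. Those in ii) are the preimages of maximal subalgebras of $\kk[t,t^{-1}]$.

Conversely, let $A$ be maximal with non-zero conductor. Suppose first that $\nn\subseteq A$, so that $A/\nn$ is maximal in the commutative algebra $R/\nn$. If it is non-extending, it arises by glueing two points or by deleting a tangent direction \cite[\S2]{MS}, and then $A$ is as in i). By \cite[\S4]{MS}, the only extending maximal subalgebras of $\kk[t,t^{-1}]$ are $\kk[t]$ and $\kk[t^{-1}]$, and $\kk[u]$ has none. As the conductor of an extending maximal subalgebra is prime, $\kk[u,u']/(uu')$ has none either.

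Now suppose that $\nn\not\subseteq A$. By Lemma~\ref{lem:ideals} there is a largest $j\geq1$ with $J=\nn^j\not\subseteq A$. Then $R=A+J$. Since $\nn J=J\nn\subseteq A\cap J$, the space $A\cap J$ is an ideal of $R$. By the maximality of $A$, the $R$-bimodule $J/(A\cap J)$ is simple. It is killed by $\nn$ on both sides, so it is one-dimensional by Hilbert's Nullstellensatz. As $J^2\subseteq A$, the projection $d\colon R\to R/A=J/(A\cap J)$ is a derivation. Thus $A$ is as in i).
\end{proof}

\begin{example}
Write the elements of $\kk_q[t,t^{-1},y]$ as $\sum f_j(t)y^j$. The relation $yt=qty$ shows that $d(y)\neq0$ forces $\chi'(t)=q\chi(t)$. Hence the subalgebras in i) are given by one of the equations
\[
f_0(\lambda)=f_0(\mu)\,,\qquad f_0'(\lambda)=0\,,\qquad f_1(\lambda)=\kappa\,\bigl(f_0(q\lambda)-f_0(\lambda)\bigr)\,,
\]
where $\lambda\neq\mu$ lie in $\kk^*$ and $\kappa\in\kk$.
\end{example}

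\begin{proposition}
\label{prop:onesided}
Let $A$ be a maximal subalgebra with zero conductor that contains a non-zero left ideal of $R$. Then $A=\Stab(L)$ for a finite-dimensional subspace $L\neq0$ of an infinite-dimensional simple left module.
\end{proposition}

\begin{proof}
Let $J$ be the largest left ideal of $R$ inside $A$. Then $JA=J$. The set
\[
J'=\{\,f\in R\mid p^nf\in J\text{ for some }n\,\}
\]
is a left ideal with $J'A\subseteq J'$. If it were two-sided, it would contain a power of $p$ by Lemma~\ref{lem:ideals}. So would $J$, and the conductor would be non-zero. Hence $J'\subseteq A$ by Lemma~\ref{lem:idealizer}, that is, $J'=J$.

The ideal $JR$ contains some $p^n$. Since the conductor is zero, we have $R=A+p^{n+1}R$. Therefore
\[
p^n\in JR\subseteq J+p^{n+1}R\,.
\]
So $p^n(1-pg)\in J$ for some $g\in R$, and thus $1-pg\in J'=J$.

Let $V$ be a simple quotient of $R/J$, and let $x$ be the image of $1$. From $x=pgx$ we get $pV=V$. By Lemma~\ref{lem:ideals} the module $V$ is faithful, and hence infinite-dimensional. The subspace $L=Ax$ is killed by $J$, so it is finite-dimensional by Lemma~\ref{lem:simple}. Finally $A\subseteq\Stab(L)\neq R$, and equality follows.
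\end{proof}

\section{Classification of the maximal subalgebras that contain no one-sided ideal}
\label{sec:main}

In the next three subsections we fix a maximal subalgebra $A$ that contains no non-zero left ideal and no non-zero right ideal of $R$. Our aim is the following result.

\begin{theorem}
\label{thm:lattice}
We have $A=\Stab(L)$ for a lattice $L$ in some $V_{\omega,c}$ with $\omega$ indefinite.
\end{theorem}

By maximality,
\begin{equation}
\label{eq:dense}
A+J=R\quad\text{for every non-zero ideal $J$ of $R$.}
\end{equation}
Taking for $J$ a high power of $\nn$, we see that every $m\in\Gamma$ lies in the support of an element of $A$. So if a real linear form $\omega$ takes a negative value on $\Gamma$, then $v_\omega$ takes a negative value on $A$. Moreover, Lemma~\ref{lem:ideals} and the right-handed version of Lemma~\ref{lem:idealizer} show that
\begin{equation}
\label{eq:IR}
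IR\text{ contains a power of $\nn$ for every non-zero ideal $I$ of $A$.}
\end{equation}

\subsection{A criterion for finiteness}
In this subsection $B$ is any algebra with $A\subseteq B\subseteq Q$. Products such as $BR$ denote the linear span in $Q$ of all products of elements. Let $T_\omega^+$ be the span of the $X^m$ with $m\in\ZZ^2$ and $\omega(m)>0$. The first lemma follows the idea of \cite{BS}, with an additional argument along the boundary of the cone.

\begin{lemma}
\label{lem:finite}
Assume that $1\in BT_\omega^+$ for every weight $\omega$ that takes a negative value on $\Gamma$. Then $BR$ is a finitely generated left $B$-module.
\end{lemma}

\begin{proof}
We proceed in three steps.

i) \emph{The assumption holds for every real linear form $\omega$ that takes a negative value on $\Gamma$.} If $\omega$ is not a positive multiple of a weight, it is injective on $\ZZ^2$. Choose $f\in A$ with $v_\omega(f)<0$, and let $m\in\supp(f)$ minimize $\omega$. Then $X^{-m}\in T_\omega^+$ and $fX^{-m}\in\kk^*+T_\omega^+$. Hence $1\in BT^+_\omega$.

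ii) \emph{Choice of a height function.} Let $u_1,u_2\in\Gamma$ span the two boundary rays of $\Delta$. By \eqref{eq:dense} there are elements $X^{u_i}+g_i\in A$ with $g_i\in\nn$. Multiplying them on the right by $X^{-u_i}$, we get
\[
1\in\sum_{m\in F_i}BX^m\,,\qquad\text{where }F_i=\{-u_i\}\cup(\supp(g_i)-u_i)\,.
\]
Except for $-u_i$, all elements of $F_i$ lie strictly on that side of the line $\RR u_i$ which contains the interior of $\Delta$.

In polar coordinates on $\Delta$, put $h=r\,\varphi(\vartheta)$, where $\varphi$ is smooth and positive and equals $1$ on both boundary rays. The differential $dh_\xi$ depends continuously on $\xi\neq0$ and is constant along rays, and $dh_\xi(\xi)=h(\xi)>0$. We can prescribe the derivatives of $\varphi$ at the two endpoints. If the inward derivatives are sufficiently negative, then $dh_{u_i}$ is negative on $F_i$ for $i=1,2$. We fix such a function $\varphi$.

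iii) \emph{Reduction of monomials.} For every unit vector $\xi\in\Delta$ there is a finite set $F_\xi\subseteq\ZZ^2$ with
\begin{equation}
\label{eq:relation}
1\in\sum_{m\in F_\xi}BX^m\qquad\text{and}\qquad dh_\xi(m)<0\ \text{ for all }m\in F_\xi\,.
\end{equation}
On the boundary we take $F_1$ or $F_2$. In the interior we apply step i) to $\omega=-dh_\xi$, which is negative at $\xi$ and hence somewhere on $\Gamma$.

Let $x\in\Gamma$ be sufficiently long, with $x/|x|$ sufficiently close to $\xi$. Then $x+F_\xi\subseteq\Gamma$. This is clear for interior $\xi$, and on the boundary it follows from the position of $F_i$. By the mean value theorem, we also have $h(x+m)<h(x)$ for $m\in F_\xi$. Multiplying \eqref{eq:relation} on the right by $X^x$ gives
\[
X^x\in\sum_{x'\in\Gamma,\ h(x')<h(x)}BX^{x'}\,.
\]
The unit vectors in $\Delta$ form a compact set, so this holds for all but finitely many $x\in\Gamma$. Only finitely many points of $\Gamma$ lie below any given height. By induction on the height, the finitely many exceptional monomials generate $BR$.
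\end{proof}

We now describe what happens at a weight where the assumption fails.

\begin{lemma}
\label{lem:local}
Let $\omega$ be a weight that takes a negative value on $\Gamma$, and assume that $1\notin BT_\omega^+$. Then the $(B,\kk[z^{\pm1}])$-bimodule $Y=BT/BT_\omega^+$ is a direct sum of sub-bimodules $Y_c$, $c\in\kk^*$, such that
\begin{enumerate}[i)]
\item for each $c$ there is an $N$ with $Y_c\,(z-c)^N=0$;
\item infinitely many $Y_c$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T_\omega^+\tau^{j-1}=\bigoplus_{i\geq j}\tau^i\kk[z^{\pm1}]$. For $j\leq1$ let $Y^j=BT_\omega^+\tau^{j-1}/BT_\omega^+$. Then $Y$ is the union of the chain $0=Y^1\subseteq Y^0\subseteq Y^{-1}\subseteq\cdots$, and the bimodule $Y^j/Y^{j+1}$ is generated by the class of $\tau^j$.

Choose $f\in A$ with $v_\omega(f)=-d<0$, and let $\tau^{-d}P(z)$ be its lowest homogeneous part. Then
\[
f\tau^{j+d}\in\tau^jP(q^{j+d}z)+T_\omega^+\tau^j\,.
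\]
The element $f\tau^{j+d}$ lies in $BT_\omega^+\tau^j$, because $f\in B$ and $d\geq1$. Hence $P(q^{j+d}z)$ kills $Y^j/Y^{j+1}$. So $Y$ is a torsion module over $\kk[z^{\pm1}]$, and we let $Y_c$ be its $(z-c)$-primary component. As $q$ is not a root of unity, for fixed $c$ we have $P(q^{j+d}c)=0$ for only finitely many $j$. Thus the induced filtration of $Y_c$ has finitely many non-zero factors, each killed by a power of $z-c$. This proves i).

By assumption $Y^0\neq0$, so $z$ has an eigenvalue $c$ on $Y^0$. For $j\leq0$, right multiplication by $\tau^j$ is a bijection $Y^0\to Y^j/Y^{j+1}$. It takes an eigenvector for $c$ to an eigenvector for $q^{-j}c$. Hence $Y_{q^{-j}c}\neq0$ for all $j\leq0$, which proves ii).
\end{proof}

\subsection{The skew field of fractions}
Since $R$ has polynomial growth, the domain $A$ contains no free algebra on two generators. It is therefore a left and right Ore domain, see \cite[Proposition~4.13]{KL}. Let $D\subseteq Q$ be its skew field of fractions.

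\begin{proposition}
\label{prop:birational}
We have $D=Q$.
\end{proposition}

\begin{proof}
Let $\omega_0$ be a weight that is non-negative on $\Delta$. It is positive on the interior of $\Delta$.

i) \emph{$Q$ is a finite-dimensional left $D$-vector space.} This is the usual growth argument. Choose linearly independent $m_1,m_2\in\Gamma$. By \eqref{eq:dense} there are $f_1,f_2\in A$ whose lowest homogeneous parts for $\omega_0$ are $X^{m_1}$ and $X^{m_2}$. The lowest parts of the products $f_1^if_2^j$ are multiples of distinct monomials, so these products are linearly independent.

Let $f_1,f_2\in R_d$, and let $x_1,\dots,x_r\in R_e$ be left linearly independent over $D$. The $rn^2$ elements $f_1^if_2^jx_l$ with $0\leq i,j<n$ are linearly independent and lie in $R_{2dn+e}$. Letting $n\to\infty$ gives $r\leq8d^2$. So $DR$ is finite-dimensional over $D$. Right multiplication by a non-zero element of $R$ is injective on $DR$, and hence bijective. Therefore $DR=Q$.

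ii) \emph{Let $B=\{x\in D\mid v_{\omega_0}(x)\geq0\}$. Then $BR$ is a finitely generated left $B$-module.} The ring $B$ contains $A$. It is a discrete valuation ring of the skew field $D$, so it is local and all its one-sided ideals are principal. Put $r=\dim_DQ$. Every finitely generated $B$-submodule of $Q$ is free of rank at most $r$. Hence every finitely generated subquotient of $Q$ is generated by $r$ elements.

A direct sum of $r+1$ non-zero cyclic $B$-modules maps onto $(B/\rad B)^{r+1}$, so it is not a subquotient of $Q$. By Lemma~\ref{lem:local}~ii), we must have $1\in BT_\omega^+$ for every weight $\omega$ that takes a negative value on $\Gamma$. Now Lemma~\ref{lem:finite} applies.

iii) The ideal $I=A\cap\nn$ of $A$ is non-zero by \eqref{eq:dense}, and it lies in $\rad B$. By \eqref{eq:dense} and \eqref{eq:IR} we have $R=A+IR$. Hence $BR=B+(\rad B)BR$. By step ii) and Nakayama's lemma, $BR=B$. Thus $R\subseteq D$.
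\end{proof}

\begin{remark}
\label{rem:torus}
The condition $\Delta\neq\RR^2$ is needed here. The subalgebra $T_0\subseteq T$ generated by $t^{\pm2},y^{\pm1}$ is simple, by the proof of Lemma~\ref{lem:ideals}, and $T=T_0\oplus T_0t$. So $T/T_0$ is a simple bimodule and $T_0$ is maximal in $T$. Its skew field of fractions has index two in $Q$.
\end{remark}

\subsection{Construction of the lattice}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We again argue in steps.

i) \emph{There are a weight $\omega$, negative somewhere on $\Gamma$, and $c\in\kk^*$ such that $L=A\cdot\tau\kk[[\tau]]$ is a proper subspace of $V=V_{\omega,c}$.} Suppose that $R=Ax_1+\dots+Ax_r$. By Proposition~\ref{prop:birational} there is a non-zero $g\in A$ with $x_ig\in A$ for all $i$. Then $A$ contains the left ideal $Rg$, contrary to our assumption.

So Lemma~\ref{lem:finite}, applied to $B=A$, yields a weight $\omega$, negative somewhere on $\Gamma$, with $1\notin AT_\omega^+$. Choose $c$ with $Y_c\neq0$ in Lemma~\ref{lem:local}. As $z-c$ is nilpotent on $Y_c$, we have $Y(z-c)\neq Y$. This means that
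\[
AT_\omega^++T(z-c)\neq T\,.
\]
The left module $T/T(z-c)$ is the submodule $\kk[\tau^{\pm1}]$ of $V$, and the image of $T_\omega^+$ in it is $\tau\kk[\tau]$. Hence $A\cdot\tau\kk[\tau]\neq\kk[\tau^{\pm1}]$. Each element of $A$ maps $\tau^N\kk[[\tau]]$ into $\tau\kk[[\tau]]$ for large $N$. Therefore $L=A\cdot\tau\kk[\tau]+\tau\kk[[\tau]]\neq V$.

ii) \emph{$L$ is a lattice.} Let $S\subseteq\ZZ$ be the set of orders of the non-zero elements of $L$, and suppose that $S$ is not bounded below. If $f\in T$ has lowest part $\tau^eP(z)$, then
\begin{equation}
\label{eq:order}
\ord(fx)=e+\ord(x)\qquad\text{whenever }P(q^{\ord(x)}c)\neq0\,.
\end{equation}
For a given $f$ this excludes only finitely many values of $\ord(x)$.

By Proposition~\ref{prop:birational}, $\tau$ is a quotient of two elements of $A$, whose values under $v_\omega$ then differ by one. Multiply both by a high power of an element of $A$ of negative value. We obtain elements of $A$ of values $-d$ and $-d-1$ for some $d\geq1$. By \eqref{eq:order}, $S$ contains $j-d\NN-(d+1)\NN$ for every sufficiently negative $j\in S$. So $\ZZ\setminus S$ is finite, and $V/L$ is finite-dimensional.

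As $A$ is infinite-dimensional, the annihilator $I$ of the $A$-module $V/L$ is non-zero. By \eqref{eq:IR} we have $p^N\in IR$ for some $N$. Then $V=p^NV\subseteq IV\subseteq L$, which contradicts step i).

iii) \emph{$\omega$ is indefinite.} Otherwise $\omega\leq0$ on $\Gamma$, and the spaces $V_j=\tau^j\kk[\tau^{-1}]$ are $R$-submodules of $V$. Choose $m\in\Gamma$ such that $j=1+\omega(m)$ is smaller than $\min S$. The finite-dimensional module $V_1/V_{j-1}$ has non-zero annihilator in $R$. By \eqref{eq:dense}, its $A$-submodules are $R$-submodules. Since $\tau\in L\cap V_1$, it follows that $X^m\cdot\tau\in(L\cap V_1)+V_{j-1}$. But $X^m\cdot\tau$ is a non-zero multiple of $\tau^j$, and this power occurs in no element of $L$ or of $V_{j-1}$. This is a contradiction.

Now $A\subseteq\Stab(L)\neq R$ by Proposition~\ref{prop:stab}, and hence $A=\Stab(L)$.
\end{proof}

\subsection{The complete list}

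\begin{proof}[Proof of Theorem~\ref{thm:A}]
All algebras in the list are maximal, by Propositions~\ref{prop:stab} and~\ref{prop:twosided}. The list is complete by Proposition~\ref{prop:twosided}, by Proposition~\ref{prop:onesided} and its right-handed version, and by Theorem~\ref{thm:lattice}.

The conductor separates i) and ii) from iii) and iv), and the codimension separates i) from ii). In iii) and iv), Proposition~\ref{prop:stab}~i) shows that $R/A$ is a sum of copies of one simple left $A$-module, and also of one simple right $A$-module. In iv) both are infinite-dimensional. In iii) exactly one of them is, namely the one on the same side as $V$. So the families are disjoint and $A$ determines the side. The remaining claims are Proposition~\ref{prop:stab}~iii) and Lemma~\ref{lem:parameters}.
\end{proof}

\begin{corollary}
\label{cor:plane}
The maximal subalgebras of $R=\kk_q[t,t^{-1},y]$ that contain $\kk_q[t,y]$ are $\kk[t]+yR$ and the algebras $\Stab(L)$, where $L\subseteq V_{\omega,c}$ is a lattice stable under $t$ and $y$, and $\omega(i,j)=ai+bj$ with $a>0$ and $b\geq0$.
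\end{corollary}

\begin{proof}
Such a subalgebra contains $t$ but not $t^{-1}$. This rules out the families i) and iii). In iv), the inclusions $tL\subseteq L$ and $yL\subseteq L$ give $a,b\geq0$ by the formula in the proof of Lemma~\ref{lem:parameters}, and $a\neq0$ as $\omega$ is indefinite.
\end{proof}

\section{The case of a root of unity}
\label{sec:roots}

To cover the remaining values of $q$ we prove Theorem~\ref{thm:B}. The tools in this section are classical. Let $q$ be a primitive $n$-th root of unity; in particular $n\neq0$ in $\kk$. The algebra $R=\kk_q[t,t^{-1},y]$ is free over $C=\kk[t^{\pm n},y^n]$, with basis $t^iy^j$, $0\leq i,j<n$. If $C\to F$ is a homomorphism to a field that does not kill $y^n$, then $R\otimes_CF$ is a symbol algebra, and thus central simple of degree $n$.

\subsection{Valuations and norms}
Let $B\subseteq C'$ be an extending maximal subring of a commutative ring, with $\pp$ and $\mm$ as in Theorem~\ref{thm:FO}. Let $F$ be the quotient field of $C'/\pp$, and let $K$ be its completion. Then the image of $C'$ is dense in $K$. Indeed, $(C'/\pp)_\mm$ strictly contains a one-dimensional valuation ring of $F$, so it equals $F$. For $s\in B\setminus\mm$ we can write $ss'=1-u$ with $s'\in B$ and $u\in\mm$, and then $s^{-1}=s'\sum_{i\geq0}u^i$ in $K$. By maximality, $B$ is the preimage in $C'$ of the valuation ring of $K$.

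\begin{lemma}
\label{lem:split}
Let $B$ be an extending maximal subalgebra of $C$ with $y^n\notin\pp$. Then $R\otimes_CK\simeq M_n(K)$.
\end{lemma}

\begin{proof}
If $\pp\neq0$, then $F$ has transcendence degree one and Tsen's theorem applies.

Let $\pp=0$. The linear form $m\mapsto-\log|X^{nm}|$ is non-zero, since $C$ is unbounded. Suppose that the absolute value of every Laurent polynomial in $t^n,y^n$ is the maximum of those of its terms. Then $|y^{-n}-f|\geq|y^{-n}|$ for all $f\in C$, contrary to density. So there is cancellation among terms of the same absolute value. Hence the linear form is a positive multiple of a weight, and the corresponding $z$ satisfies $|z^n-\lambda|<1$ for some $\lambda\in\kk^*$. By Hensel's lemma, $z^n$ is an $n$-th power in $K$. As $R\otimes_CK$ is the symbol algebra with generators $z$ and $\tau$, it splits.
\end{proof}

Maximal orders of matrix algebras over one-dimensional valuation rings were studied by Dubrovin \cite{Du}. We prove what we need in the language of norms.

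\begin{lemma}
\label{lem:norms}
For an admissible norm on $K^n$, let $\Lambda$ be the ring of all $f\in M_n(K)$ with $\|fw\|\leq\|w\|$ for all $w$.
\begin{enumerate}[i)]
\item $\Lambda$ is an open maximal subring, and it determines the norm up to a factor.
\item Every bounded subring of $M_n(K)$ is contained in such a ring $\Lambda$.
\item If a ring homomorphism $\rho\colon R'\to M_n(K)$ has dense image, then $\rho^{-1}(\Lambda)$ is a maximal subring of $R'$, and its image is dense in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
All norms on $K^n$ are equivalent and have almost orthogonal bases \cite[Theorem~3.15]{vR}. Hence $\Lambda$ is open and bounded, and $\|w\|=\sup|\varphi(w)|/\|\varphi\|$, where $\varphi$ runs through the non-zero linear forms. The rank one operator $w\otimes\varphi$ has norm $\|w\|\|\varphi\|$.

i) Let $f\notin\Lambda$. There are $w$ and $\varphi$ with $\|w\|\|\varphi\|<|\varphi(fw)|$. By admissibility we can rescale $w$ so that $\|w\|\|\varphi\|\leq1<|\lambda|$, where $\lambda=\varphi(fw)$. Then $e=w\otimes\varphi$ lies in $\Lambda$, and $(ef)^le=\lambda^le$. So the ring generated by $\Lambda$ and $f$ contains $\bigcup_l\lambda^l\Lambda e\Lambda$. This is a non-zero ideal of $M_n(K)$, and hence all of $M_n(K)$. The second claim follows, for a fixed $\varphi\neq0$, from
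\[
\|w\|\|\varphi\|=\inf\{\,|\mu| \mid \mu\in K^*,\ w\otimes\varphi\in\mu\Lambda\,\}\,.
\]

ii) Put $\|w\|=\sup_f\|fw\|_0$, where $\|\cdot\|_0$ is the maximum norm and $f$ runs through the subring.

iii) As $\Lambda$ is open and closed, $\rho^{-1}(\Lambda)$ is proper and has dense image in $\Lambda$. Let $A'$ be a strictly larger subring. By i), $\rho(A')$ is dense in $M_n(K)$. So $\rho(R')\subseteq\rho(A')+\Lambda$, which gives $A'=R'$.
\end{proof}

\subsection{Classification of the maximal subalgebras of infinite codimension}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take a pair as in the theorem. The image of $R$ in $R\otimes_CK=M_n(K)$ is dense. By Lemma~\ref{lem:norms}, the algebra $A$ in the theorem is maximal. It has infinite codimension, because $A\cap C=B$ has infinite codimension in $C$. It determines $B$, then $\Lambda$, and then the norm up to a factor. It does not contain $yR$, since $y^n\notin\pp$.

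Conversely, let $A$ be a maximal subalgebra of infinite codimension, with conductor $\cc$.

i) \emph{$\cc$ is prime} (compare \cite[\S2]{DM}). Otherwise $\bar R=R/\cc$ has non-zero ideals $J_1,J_2$, possibly equal, with $J_1J_2=J_2J_1=0$. Put $\bar A=A/\cc$. For each non-zero ideal $J\subseteq J_1$, the space $\bar A\cap J$ is an ideal of $\bar A+J_2=\bar R$. So it is zero, and $\bar R=\bar A\oplus J$. Hence $J_1$ is a minimal ideal. Being a finite $C$-module, it is killed by a maximal ideal of $C$. Then $R/A\simeq J_1$ is finite-dimensional, a contradiction.

If $y\in\cc$, then $A$ is $\kk[t]+yR$ or $\kk[t^{-1}]+yR$ by \cite[\S\S2, 4]{MS}. Otherwise $\pp=\cc\cap C$ does not contain $y^n$. Let $F$ be the quotient field of $C/\pp$. Then $R/\pp R$ is an order in the central simple algebra $E=R\otimes_CF$. Each of its non-zero ideals meets $C/\pp$ non-trivially, so $\cc=\pp R$. From now on we write $R$, $A$, $C$ for the images modulo $\cc$. The affine domain $C$ is not a field, as $R$ is infinite-dimensional.

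ii) \emph{$AF=E$.} Otherwise there is a non-zero $C$-linear map $\lambda\colon R\to C$ that vanishes on $A$. For each non-zero $x\in C$ we have $R=A+xR$, and thus $\lambda(R)\subseteq xC$. This is impossible, since $C$ is not a field.

iii) \emph{$B=A\cap C$ is an extending maximal subalgebra of $C$ with zero conductor.} By ii), $A$ is a prime ring with centre $B$, and it satisfies a polynomial identity. Let $F_0$ be the quotient field of $B$. By Posner's theorem \cite[Theorem~13.6.5]{MR}, $E_0=AF_0$ is central simple over $F_0$. Hence $E=E_0\otimes_{F_0}F$.

Choose an $F_0$-basis $e_1=1,e_2,\dots$ of $E_0$ inside $A$, and let $\lambda_i\colon E\to F$ be the coordinates. Every $F_0$-linear endomorphism of $E_0$ is a sum of maps $f\mapsto afb$ with $a,b\in E_0$. Clearing denominators, we find a non-zero $g\in B$ such that each $g\lambda_i$ is such a sum with $a,b\in A$. Thus
\begin{equation}
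\label{eq:coordinates}
g\lambda_i(A)\subseteq B\qquad\text{and}\qquad g\lambda_i(R)\subseteq C\,.
\end{equation}
If $bC\subseteq B$ for some $b\in B$, then \eqref{eq:coordinates} gives $bgR\subseteq A$, and so $b=0$. Hence $C'=B+gC$ is strictly larger than $B$, and $B$ has zero conductor both in $C$ and in $C'$.

Let $x\in C\setminus B$. Then $R=A[x]$. Writing an element of $C$ as $\sum a_jx^j$ with $a_j\in A$ and applying $g\lambda_1$, we get
\begin{equation}
\label{eq:minimal}
C'\subseteq B[x]\qquad\text{for all }x\in C\setminus B\,.
\end{equation}
So $B$ is maximal in $C'$. In case i) of Theorem~\ref{thm:FO}, $B$ would be a field, and $C'=C$ would be a field as well. Therefore $B$ is extending in $C'$, and $C'$ is dense in the corresponding completion $K$ of $F$. As $C'$ is unbounded, \eqref{eq:minimal} shows that $B=\{x\in C\mid|x|\leq1\}$. By Lemma~\ref{lem:norms}~iii) for $1\times1$ matrices, $B$ is maximal in $C$. From $\mm C'=C'$ we get $\mm C=C$, so $B$ is extending in $C$, with the same field $K$.

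iv) By \eqref{eq:coordinates} we have $gA\subseteq\sum Be_i$. So $A$ is bounded in $R\otimes_CK$, which is $M_n(K)$ by Lemma~\ref{lem:split}. By Lemma~\ref{lem:norms}~ii), $A$ is contained in the subalgebra given by $B$ and some admissible norm. As $A$ is maximal, the two are equal.
\end{proof}

\end{document}
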